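\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\vare}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}

\title[Semigeostrophic flows in non-convex domains]{Non-existence of continuous semigeostrophic flows in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{acdf}, Ambrosio, Colombo, De Philippis and Figalli obtained global solutions of the semigeostrophic system in physical variables, with continuous particle trajectories, for a fluid filling a convex domain. We prove that convexity is necessary. In every bounded, connected, non-convex $C^2$ domain, and for every $T>0$, an open and dense set of initial data admits no solution with continuous trajectories on $[0,T]$. This holds in the Wasserstein and in the $L^1$ topology for the potential vorticity, even if the pressure is only required to be locally convex and the energy may decrease. For such data there is no renormalized Eulerian solution satisfying the no-flux condition, and every Lagrangian solution has discontinuous trajectories. We also treat the shallow water system. The proof combines concentration of potential vorticity, a relative energy estimate and a rigidity property of convex functions.
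\end{abstract}

\maketitle

\section{Semigeostrophic equations and their particle trajectories}

The semigeostrophic equations describe a rotating, stratified fluid at the scale of weather systems, and they remain meaningful after fronts have formed. They were developed by Hoskins \cite{hoskins}, and their place in meteorology is the subject of Cullen's book \cite{cullen}.

We consider two forms of the system in a bounded domain: the incompressible one, and the shallow water one, which is postponed to Section 4. Weak solutions in dual variables were constructed by Benamou and Brenier \cite{bb}; see \cite{cg,loeper,bepw} for other models and more general data. In physical variables, Cullen and Feldman \cite{cf} obtained Lagrangian solutions in arbitrary domains, and their theory was extended in \cite{fln,ft}. These flows are continuous in time in an $L^r$ sense, which says little about the path of a single parcel. Flows with a velocity field and continuous trajectories were obtained by Ambrosio, Colombo, De Philippis and Figalli, on the torus \cite{acdf2} and in convex domains \cite{acdf}.

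Convexity of the domain rules out mountains, capes and islands. To our knowledge it has remained open whether this hypothesis can be removed. We show that it cannot be removed for any non-convex $C^2$ domain: for generic data, there is no time interval on which the system has a solution with continuous trajectories. Together with \cite{acdf}, this characterizes convex domains by the solvability of the equations.

Let $\Omega\subset\real^3$ be bounded, open and connected, with $C^2$ boundary and outer normal $\nu$. After a scaling we may take $|\Omega|=1$. In terms of the velocity $u$ and the modified pressure $P=p+\frac12(x_1^2+x_2^2)$, the incompressible system is
\begin{equation}\label{sg}
\left\{\begin{array}{l}
\partial_tX+u\cdot\nabla X=J(X-x),\qquad X=\nabla P,\\
\operatorname{div}u=0,\qquad u\cdot\nu=0\ \mbox{ on }\partial\Omega,\\
P(\cdot,0)=P_0,
\end{array}\right.
\end{equation}
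where $J(a_1,a_2,a_3)=(-a_2,a_1,0)$. Physical stability requires that $P_t=P(\cdot,t)$ be convex. The measure $\alpha_t=\nabla P_t\#dx$, the image of Lebesgue measure on $\Omega$, is the {\it potential vorticity}.

Our space of initial data is the set $\cC$ of convex functions on the convex hull of $\Omega$ whose gradient is in $L^2(\Omega)$, with the distance $\|\nabla P-\nabla P'\|_{L^2(\Omega)}$. We identify functions at distance zero. By Brenier's theorem \cite{bre}, the map $P_0\mapsto\alpha_0$ is a homeomorphism from $\cC$ onto the probability measures with finite second moment, endowed with the Wasserstein distance $W_2$. We also use the complete metric space $\cA$ of probability densities with finite second moment, with the distance $\int(1+|X|^2)|\alpha-\alpha'|\,dX$. Convergence in $\cA$ implies convergence in $W_2$.

We recall the two existence results in physical space.

\begin{teo}[\cite{cf} for $q>1$, \cite{fln} for $q=1$]\label{lag}
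Let $P_0$ be convex and bounded in a ball containing $\overline\Omega$, and let $\alpha_0\in L^q$ have compact support. There are convex functions $P_t$ and measure preserving maps $F_t:\Omega\to\Omega$, with $F_0$ the identity and $t\mapsto F_t$ continuous in $L^r$ for $r<\infty$, such that $Z_t=\nabla P_t\circ F_t$ solves $\partial_tZ=J(Z-F)$.
\end{teo}

Such a pair $(P,F)$ is called a Lagrangian solution.

\begin{teo}[{\cite[Theorem 1.3 and Remark 1.4]{acdf}}]\label{eul}
Let $\Omega$ be convex. Suppose that $\alpha_0\in L^\infty$, that $1/\alpha_0\in L^\infty_{loc}(\real^3)$, and that $\alpha_0(X)=O(|X|^{-s})$ at infinity for some $s>4$. Then the differential equations in \eqref{sg} have a global distributional solution $(P,u)$ with $P_t$ convex. It is accompanied by a Lagrangian solution $(P,F)$ for which $t\mapsto F_t(x)$ is continuous for almost every $x$.
\end{teo}

In \cite{acdf} the flow $F$ is what expresses the boundary condition. It is given by $F_t=\nabla P_t^*\circ\Phi_t\circ\nabla P_0$, where $P_t^*$ is the Legendre transform and $\Phi$ is the flow in dual variables. Its trajectories are continuous because $\nabla P^*$ is continuous, by Caffarelli's regularity theory.

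Two earlier observations indicate that non-convex domains are different. Caffarelli \cite{caf} showed that an optimal map onto a non-convex set may be discontinuous. Cullen, Chynoweth and Purser \cite{ccp} computed piecewise constant solutions in a vertical slice over a ridge, in which fluid is blocked and then jumps to the lee side. Neither observation excludes continuous solutions. Parcels need not cross the discontinuities of $\nabla P^*$. Moreover, weak solutions are not known to be unique, and in a non-convex domain one may reasonably ask only for local convexity of the pressure. We therefore work in a wide class of solutions, where a parcel is a sample point of a probability space.

\begin{defi}[Continuous solutions]\label{def}
Let $P_0\in\cC$. A continuous solution on $[0,T]$ is a pair of random continuous curves $F:[0,T]\to\overline\Omega$ and $Z:[0,T]\to\real^3$ such that:
\begin{enumerate}
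\item[(i)] $F_t$ is uniformly distributed in $\Omega$ for every $t$;
\item[(ii)] almost surely, $Z_0=\nabla P_0(F_0)$ and $\dot Z=J(Z-F)$;
\item[(iii)] for each $t$ in a dense set $\cT\subset[0,T]$ there is a locally convex function $P_t$ on $\Omega$ with $Z_t=\nabla P_t(F_t)$ almost surely;
\item[(iv)] $\E|Z_t-F_t|^2\le\E|Z_0-F_0|^2$ for every $t$.
\end{enumerate}
\end{defi}

The quantity $\frac12\E|Z_t-F_t|^2$ differs from the geostrophic energy by a constant of the motion. The next statement shows that the usual notions of solution fall under this definition.

\begin{prop}\label{classes}
{\rm (a)} If {\rm (i)--(iii)} hold with $P_t\in\cC$, then {\rm (iv)} holds with equality. In particular, a Lagrangian solution with almost all trajectories continuous is a continuous solution.

{\rm (b)} Let $(P,u)$ be a renormalized Eulerian solution of \eqref{sg}. By this we mean that $P_t$ is locally convex, $\nabla P\in L^\infty(\Omega\times(0,T))$, $u\in L^1(\Omega\times(0,T))$, and
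\[
\int_0^T\!\!\int_\Omega\big(\partial_t\chi+u\cdot\nabla_x\chi+J(X-x)\cdot\nabla_X\chi\big)\Big|_{X=\nabla P_t(x)}dx\,dt=-\int_\Omega\chi(0,x,\nabla P_0)\,dx
\]
for all $\chi=\chi(t,x,X)\in C^1(\real^7)$ vanishing for $t\ge T$. Then there is a continuous solution on $[0,T]$ with the same initial datum.
\end{prop}

\begin{proof}
(a) For $t\in\cT$, convexity and (i) give $\E\,Z_t\cdot(F_s-F_t)\le\E[P_t(F_s)-P_t(F_t)]=0$. Hence $v(t)=\E\,F_t\cdot Z_t$ satisfies
\[
\E\,F_s\cdot(Z_t-Z_s)\le v(t)-v(s)\le\E\,F_t\cdot(Z_t-Z_s)
\]
for $s,t\in\cT$, and by continuity for all $s,t$. So $v'=\E\,F\cdot\dot Z$, and the derivative of $\frac12\E|Z-F|^2$ is $\E(Z-F)\cdot\dot Z=0$.

(b) The measures $(\mathrm{id},\nabla P_t)\#dx$ solve the continuity equation in $\real^6$ with the field $(u,J(X-x))$, which is integrable with respect to them. By the superposition principle \cite[Theorem 3.4]{ac} they are, for $t=0$ and almost every $t$, the laws of a random absolutely continuous integral curve $(F_t,Z_t)$. This gives (i)--(iii). Test functions independent of $X$ show that, for almost every $t$, $\int_\Omega u\cdot\nabla f\,dx=0$ for all $f\in C^1$. By mollification the same is true for Lipschitz $f$, such as $f=\frac12|x|^2-P_t$. Taking for $\chi$ a function of $t$ times $|X-x|^2$, we obtain equality in (iv).
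\end{proof}

\section{Locally convex functions}

This section contains the three facts from convex analysis that we need; for background see \cite{rock}. A function $f$ on an open set $U\subset\real^d$ is locally convex if it is convex in each ball contained in $U$, and $\partial f(x)$ denotes its subdifferential in such a ball. The restriction of $f$ to any segment contained in $U$ is convex, which gives the first fact.

\begin{lema}\label{ray}
Let $f$ be locally convex in $U$ and differentiable at $y$, with $\nabla f(y)=Z$, and let $[y,z]\subset U$. Then $f(x)-Z\cdot x$ is non-decreasing along the segment from $y$ to $z$, and $(p-Z)\cdot(z-y)\ge0$ for all $p\in\partial f(z)$.
\end{lema}

\begin{lema}\label{comp}
Let $U$ be bounded, open and connected, and let $V$ be compact and convex. Let $f_k$ be locally convex in $U$, with $\dist(\nabla f_k,V)\to0$ in measure. Along a subsequence, and after adding constants, $f_k$ converges locally uniformly to a locally convex function $f$, and $\nabla f_k\to\nabla f$ almost everywhere. Moreover, for each compact $A\subset U$,
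\[
\sup\{\dist(p,V):\ p\in\partial f_k(x),\ x\in A\}\longrightarrow0 .
\]
\end{lema}

\begin{proof}
Suppose that $B(x,r)\subset U$ and $p\in\partial f_k(x)$. By monotonicity, $|\nabla f_k(z)|\ge|p|/2$ for almost all $z\in B(x,r)$ such that the angle between $z-x$ and $p$ is at most $\pi/3$. These points fill a fixed fraction of the ball. So the subgradients are bounded on compact sets, uniformly for large $k$, and a subsequence converges as stated. The limit satisfies $\nabla f\in V$ almost everywhere, and hence $\partial f\subset V$. If $x_k\to x\in U$, $p_k\in\partial f_k(x_k)$ and $p_k\to p$, then $p\in\partial f(x)$. This proves the last assertion.
\end{proof}

The third fact is that a convex function which is flat along a segment has no shear there.

\begin{lema}\label{shear}
Let $e\in\real^d$ be a unit vector, and let $\Delta\subset e^\perp$ be a closed $(d-1)$-dimensional simplex with a vertex at the origin. Set $\Pi=\{\xi e+w:\ 0\le\xi\le11,\ w\in\Delta\}$, and let $c>0$. There is no Lipschitz convex function $Q$ on $\Pi$ such that $Q(10e)\ge Q(9e)$ and
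\begin{equation}\label{deficit}
\int_A(-\partial_eQ)\,dx\ge c\,|A|^{d/(d-1)}\quad\mbox{for all compact }A\subset\operatorname{int}\Pi .
\end{equation}
\end{lema}

\begin{proof}
Suppose that $Q$ is such a function. By \eqref{deficit} it is non-increasing in the direction $e$. It is therefore constant on $[9e,10e]$, and we take this constant to be zero. Put $\xi_0=19/2$. For $w\in\Delta$ and $9\le\xi\le10$, the limit $\gamma(\xi,w)=\lim_{\tau\downarrow0}Q(\xi e+\tau w)/\tau$ exists by convexity. The point $\xi_0e+\frac\tau2w$ is the midpoint of $9e$ and $10e+\tau w$, so
\[
Q(\xi_0e+\tfrac\tau2w)\le\tfrac12Q(10e+\tau w),
\]
and hence $\gamma(\xi_0,w)\le\gamma(10,w)$. Let $A_\tau=\{\xi e+\tau w:\ \xi_0\le\xi\le10,\ w\in\Delta\}$. Then
\[
\tau^{-d}\int_{A_\tau}(-\partial_eQ)\,dx=\int_\Delta\frac{Q(\xi_0e+\tau w)-Q(10e+\tau w)}{\tau}\,dw,
\]
and by dominated convergence the right side has a non-positive limit as $\tau\to0$. But $|A_\tau|$ is a positive multiple of $\tau^{d-1}$. By \eqref{deficit} and inner approximation, the left side is bounded below by a positive constant.
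\end{proof}

\section{Non-existence of continuous solutions in non-convex domains}

The main result of the paper is as follows.

\begin{teo}\label{main}
Suppose that $\Omega$ is not convex, and let $T>0$. There is an open and dense set $\cU_T\subset\cC$ such that no $P_0\in\cU_T$ admits a continuous solution on $[0,T]$. Furthermore, the densities $\alpha_0\in\cA$ which correspond to data in $\cU_T$ form an open and dense subset of $\cA$.
\end{teo}

We describe the mechanism first. We flatten the given pressure on a small wedge whose edge runs along a concave direction of the boundary. This concentrates part of the potential vorticity near a point. Potential vorticity concentrated at scale $\vare$ turns the fluid over in a time of order $\vare$, as the explicit example in \cite[Section 5]{fln} shows, and we work on that time scale. We then mark a few parcels near one end of the edge, and give them a value of $X$ which presses them against the boundary. The Coriolis term drives them along the edge. They cannot pass continuously, because beyond the crest of the boundary there is no position of equilibrium for them. They cannot stay behind either, because of Lemma \ref{shear}.

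We begin with the geometry. A connected $C^2$ domain whose normal curvatures are all non-negative is convex \cite[Section 2.1]{hor}, so ours has a boundary point with a negative normal curvature. Translating $x$ and $X$ by the same vector preserves Definition \ref{def}, and we place this point at the origin. From now on $\nu$ is the outer normal there. Near the origin,
\[
\Omega=\{\varphi<0\},\qquad\varphi(x)=x\cdot\nu-\psi(x),
\]
where $\psi\in C^2$ depends only on the tangential part of $x$, and $\psi(0)=0$, $\nabla\psi(0)=0$. There is a unit tangent vector $e$ with
\[
\kappa:=\partial_e^2\psi(0)>0 .
\]
This is an open condition on $e$, so we may assume that $e$ is not vertical. Then $m=Je$ is non-zero and orthogonal to $e$. Replacing $e$ by $-e$ if necessary, we also assume $m\cdot\nu\ge0$. We write $x_\perp=x-(x\cdot e)e$.

The vector $-(\nu+m/|m|)\in e^\perp$ has negative inner product with both $\nu$ and $m$. Let $g$ be its positive multiple with $g\cdot\nu=-\kappa$. Choose a closed triangle $\Delta\subset e^\perp$, with a vertex at the origin and with $g$ in its interior, so thin that
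\begin{equation}\label{thin}
w\cdot\nu\le-c|w|\quad\mbox{and}\quad w\cdot m\le-c|w|\qquad\mbox{for }w\in\Delta .
\end{equation}
Below, $c$ and $C$ are positive constants which depend only on $\Omega$ and on these choices. For small $\ell>0$ we set
\begin{gather*}
K=\{\xi e+w-50\ell^2g:\ 0\le\xi\le11\ell,\ w\in\ell\Delta\},\\
D=\Omega\cap\operatorname{int}K,\qquad N=\{x:\ \dist(x,K)<\ell^2\},\\
\lambda=\ell^{1/3},\qquad Y=\lambda(\nu-6\kappa\ell e).
\end{gather*}
Finally, let $z(a,b)=a\ell e-b\ell^2g$, so that $z(a,b)\cdot\nu=b\kappa\ell^2$.

\begin{lema}\label{geo}
There is a constant $M$ such that, with
\[
z_1=z(9,-M),\qquad z_2=z(10,-M),\qquad z_3=z(10,47),
\]
the following statements hold for all small $\ell$.
\begin{enumerate}
\item[(i)] If $x\in N$, then $|x|\le C\ell$ and $\max\{x\cdot\nu,\,x\cdot m\}\le C\ell^2-c|x_\perp|$.
\item[(ii)] The points $z_1,z_2,z_3$ lie in $D$. For $y\in N\cap\Omega$, $i=1,2$ and $0\le\tau\le1$,
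\[
\varphi(y+\tau(z_i-y))\le-\tau\ell^2 .
\]
In particular, $D$ and $N\cap\Omega$ are star-shaped with respect to $z_1$ and $z_2$.
\item[(iii)] Let $y\in N\cap\Omega$ and $y\cdot e=a\ell$. Then, with $o(1)\to0$ as $\ell\to0$,
\[
Y\cdot y\le\begin{cases}\lambda\kappa\ell^2\big(\frac12a^2-6a+o(1)\big)&\mbox{if }|y_\perp|\le\ell^{3/2},\\ -c\lambda\ell^{3/2}&\mbox{if }|y_\perp|>\ell^{3/2}.\end{cases}
\]
\item[(iv)] If $y\in N\cap\Omega$, $|y_\perp|\le\ell^{3/2}$ and $8\ell\le y\cdot e\le9\ell$, then $[y,z_3]\subset\Omega$ and $Y\cdot(z_3-y)\ge c\lambda\ell^2$.
\end{enumerate}
\end{lema}

\begin{proof}
Item (i) follows from \eqref{thin}. By Taylor's formula, $|\psi|\le C\ell^2$ in $N$, and
\begin{equation}\label{parab}
\psi(y)=\kappa\ell^2\big(\tfrac12a^2+o(1)\big)\quad\mbox{if }y\in N,\ \ y\cdot e=a\ell,\ \ |y_\perp|\le\ell^{3/2}.
\end{equation}
Item (iii) follows from \eqref{parab} and $y\cdot\nu<\psi(y)$ in the first case, and from (i) in the second.

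For fixed $b<50$ and $0<a<11$, the point $z(a,b)$ is interior to $K$ when $\ell$ is small. For $y,z\in N$ and $0\le\tau\le1$,
\begin{equation}\label{chord}
\varphi(y+\tau(z-y))\le(1-\tau)\varphi(y)+\tau\varphi(z)+\tfrac12\tau(1-\tau)\max_{[y,z]}D^2\psi(z-y,z-y).
\end{equation}
The maximum is at most $C\ell^2$, and $\varphi(z_i)\le(C-M\kappa)\ell^2$ for $i=1,2$. This gives the inequality in (ii) when $M$ is large.

By \eqref{parab}, $\varphi(z_3)=\kappa\ell^2(47-50+o(1))$, so $z_3\in D$. For $y$ as in (iv) and $z=z_3$, the maximum in \eqref{chord} is at most $\kappa\ell^2(4+o(1))$. Therefore $\varphi<0$ on $[y,z_3]$. Lastly, $Y\cdot z_3=-13\lambda\kappa\ell^2$, while $\frac12a^2-6a\le-13.5$ for $8\le a\le9$.
\end{proof}

Next we perturb an arbitrary datum $P_0\in\cC$. The points $\pm\tau e$ lie in $\Omega$ for small $\tau>0$. The origin is thus interior to the convex hull of $\Omega$, and $P_0$ is Lipschitz near it. Let $X_0\in\partial P_0(0)$ be a limit of gradients of $P_0$ at points of $\Omega$ tending to the origin. Define
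\[
L(x)=P_0(0)+X_0\cdot x,\qquad\overline L=L+\ell^{1/2},\qquad\overline P=\max\{P_0,\ \overline L+\ell\dist(\cdot,K)\}.
\]
We have $0\le P_0-L=O(\ell)$ in $N$. Hence, for $\ell$ small depending on $P_0$,
\begin{equation}\label{wall}
\overline P\ge\overline L+\ell\dist(\cdot,K),\quad\mbox{with equality in }N .
\end{equation}

Let $\mu=\sup_DY\cdot x$. The points $\tau(e+g)$ lie in $D$ for small $\tau>0$, so $\mu\ge0$. By Lemma \ref{geo}(iii), $Y\cdot x\le-c\lambda\ell^2$ at the points of $D$ with $x\cdot e\ge8\ell$. Consequently, for small $\vare>0$,
\[
W_\vare=\{x\in D:\ Y\cdot x>\mu-\vare\}
\]
is a non-empty open subset of $\{x\cdot e<8\ell\}$, and $|W_\vare|\to0$ as $\vare\to0$. The perturbed datum is
\begin{equation}\label{data}
P^\vare(x)=\max\{\overline P(x),\ \overline L(x)+\vare(Y\cdot x-\mu+\vare)\}.
\end{equation}
Its gradient equals $X_0+\vare Y$ in $W_\vare$, and $X_0$ almost everywhere in $D\setminus W_\vare$. By \eqref{wall}, it differs from $\overline P$ only where $\ell\dist(x,K)\le C\vare$. It follows that $P^\vare\to\overline P$ in $\cC$ as $\vare\to0$.

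The main step is the following lemma. Its constants do not depend on $\ell$.

\begin{lema}\label{fast}
Let $\ell$ be small. Suppose that, for a sequence $\vare_k\to0$, each $P^{\vare_k}$ is a limit in $\cC$ of data admitting a continuous solution on $[0,T]$. Then there is a locally convex function $q$ on $D$ such that $|\nabla q|\le C\ell$,
\begin{equation}\label{flat}
q(z_2)-q(z_1)\ge-C\ell^{7/3},
\end{equation}
and, for every compact $A\subset D$,
\begin{equation}\label{lagging}
\int_A(-\partial_eq)\,dx\ge c\,\ell^{-1/2}|A|^{3/2}-C\ell^2|A| .
\end{equation}
\end{lema}

\begin{proof}
For each $k$ we choose a continuous solution $(F,Z)$ whose datum $P_0^k$ satisfies
\begin{equation}\label{close}
\|\nabla P_0^k-\nabla P^{\vare_k}\|_{L^2(\Omega)}<\vare_k^2\,|W_{\vare_k}|^{1/2}.
\end{equation}
We mostly omit the index $k$, and we may take $\cT$ countable. Throughout the proof $\ell$ is fixed and $t\in[0,\vare]$. Limits are taken as $k\to\infty$, and they are uniform in $t$.

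Let $R_t=\exp(tJ)$ and set
\[
\zeta_t=\frac{Z_t-R_tX_0}{\vare},\qquad q_t(x)=\frac{P_t(x)-R_tX_0\cdot x}{\vare}\quad(t\in\cT).
\]
Then $\zeta_t=\nabla q_t(F_t)$ almost surely for $t\in\cT$. Since $\dot\zeta=J\zeta-JF/\vare$,
\begin{equation}\label{zeta}
\Big|\zeta_t-\zeta_0+\frac1\vare\int_0^tJF_r\,dr\Big|\le C\vare(1+|\zeta_0|).
\end{equation}
We will often use the identity $-Jx\cdot e=x\cdot m$.

\smallskip
\noindent{\it Step 1. The fluid in the wedge.}
We use a relative energy of the kind employed in \cite{bc}. Put $\overline Z=\nabla\overline P(F_0)$ and
\[
B_t=\overline P(F_t)-\overline P(F_0)-\overline Z\cdot(F_t-F_0).
\]
As $\overline P$ is convex in the convex hull of $\Omega$, we have $B_t\ge0$. Since $F_t$ and $F_0$ have the same law,
\[
\E B_t=\tfrac12\E|\overline Z-F_t|^2-\tfrac12\E|\overline Z-F_0|^2 .
\]
By \eqref{close} and Definition \ref{def}(ii), $\E|Z_t-\overline Z|^2\to0$. The energy inequality therefore gives
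\begin{equation}\label{relen}
\E B_t\to0 .
\end{equation}

Let $G$ be the event $\{F_0\in D\}$. On $G$ we have $B_t=\overline P(F_t)-\overline L(F_t)$, so that \eqref{wall} and \eqref{relen} yield
\begin{equation}\label{stay}
\E\big[1_G\dist(F_t,K)\big]\to0 .
\end{equation}
The volume of $\{x\in\Omega\setminus D:\ \dist(x,K)\le\sigma\}$ tends to zero with $\sigma$. Hence $\PP(G\cap\{F_t\notin D\})\to0$. The events $G$ and $\{F_t\in D\}$ have the same probability, and so
\begin{equation}\label{same}
\PP\big(G\,\triangle\,\{F_t\in D\}\big)\to0 .
\end{equation}

By Lemma \ref{geo}(i), there is a constant $C_0$ such that the convex set
\[
V=\{p:\ |p|\le C_0\ell,\ \ p\cdot e\le C_0\ell^2\}
\]
contains $-Jx$ for all $x\in K$. It also contains the origin. By \eqref{close} and $|W_\vare|\to0$, we have $\zeta_0\to0$ in probability on $G$. Thus \eqref{zeta} and \eqref{stay} imply that $\dist(\zeta_t,V)\to0$ in probability on $G$. By \eqref{same}, $\dist(\nabla q_t,V)\to0$ in measure in $D$. We apply Lemma \ref{comp} along arbitrary sequences of times. It shows that, for each compact $A\subset D$ and all large $k$,
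\begin{equation}\label{grad}
|p|\le C\ell,\quad p\cdot e\le C\ell^2\qquad\mbox{whenever }p\in\partial q_t(x),\ x\in A,\ t\in\cT .
\end{equation}

We also need to know the pressure just outside the wedge. For $y\in\Omega$ a point of differentiability of $\overline P$, let $\omega_\sigma(y)$ be the supremum of $|p-\nabla\overline P(y)|$ over all $p$ such that
\[
\overline P(x)\ge\overline P(y)+p\cdot(x-y)-\sigma\quad\mbox{for all }x\in\Omega .
\]
Then $\omega_\sigma(y)\downarrow0$ as $\sigma\downarrow0$. The vector $p=\overline Z$ satisfies this inequality with $y=F_t$ and $\sigma=B_t$. So, for $\eta,\sigma>0$,
\[
\PP\big(|\overline Z-\nabla\overline P(F_t)|>\eta\big)\le\PP(B_t>\sigma)+|\{\omega_\sigma>\eta\}| .
\]
It follows that $\nabla P_t\to\nabla\overline P$ in measure for $t\in\cT$. By Lemma \ref{comp}, after adding constants,
\begin{equation}\label{press}
P_t\to\overline P\quad\mbox{locally uniformly in }N\cap\Omega .
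\end{equation}

\smallskip
\noindent{\it Step 2. A marked parcel.}
By \eqref{close}, the event $\{F_0\in W_\vare,\ |\zeta_0-Y|\le\vare\}$ has positive probability. Pick a sample point in it for which Definition \ref{def}(ii) holds and such that, for every $t\in\cT$, $F_t\in\Omega$ and $P_t$ is differentiable at $F_t$ with gradient $Z_t$. In this step $y=y(t)$, $Z$ and $\zeta$ denote the values of $F_t$, $Z_t$ and $\zeta_t$ at this sample point. We claim that, for large $k$ and all $t\in[0,\vare]$,
\begin{equation}\label{trap}
\dist(y,K)\le\ell^2/2,\qquad|y_\perp|\le\ell^{3/2},\qquad y\cdot e\le8\ell .
\end{equation}
For each of the three bounds we show that $y(t)$ avoids a certain open set when $t\in\cT$. Since $y$ is continuous and $\cT$ is dense, it then avoids that set at all times.

Suppose first that $t\in\cT$ and $\ell^2/2<\dist(y,K)<\ell^2$. Let $y'=y+\tau(z_1-y)$, where $\tau=\tau(\ell)>0$ is so small that $\dist(y',K)\ge\ell^2/4$. By Lemma \ref{geo}(ii), $[y,z_1]\subset\Omega$, and $y'$ belongs to a compact subset of $N\cap\Omega$ which depends only on $\ell$. Lemma \ref{ray} gives
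\[
P_t(y')-P_t(z_1)-Z\cdot(y'-z_1)\le0 .
\]
Now $Z\to X_0$ by \eqref{zeta}. By \eqref{press} and \eqref{wall}, the left side differs from $\ell\dist(y',K)\ge\ell^3/4$ by a quantity tending to zero. This is impossible for large $k$. Since $y(0)\in K$, the first bound in \eqref{trap} follows. Then \eqref{zeta} gives $|\zeta-Y|\le C\ell$.

For $t\in\cT$, $z\in D$ with $[y,z]\subset\Omega$, and $p\in\partial q_t(z)$, Lemma \ref{ray} reads
\begin{equation}\label{mono}
Y\cdot(z-y)\le\big(p-(\zeta-Y)\big)\cdot(z-y).
\end{equation}
Suppose that $|y_\perp|>\ell^{3/2}$, and take $z=z_1$. By \eqref{grad}, the right side of \eqref{mono} is at most $C\ell^2$. By Lemma \ref{geo}(iii), the left side is at least $c\lambda\ell^{3/2}-C\lambda\ell^2$, which is of order $\ell^{11/6}$. This is impossible for small $\ell$, and the second bound in \eqref{trap} is proved.

Consequently $|y\cdot m|\le\ell^{3/2}$ at all times, and \eqref{zeta} gives $|(\zeta-Y)\cdot e|\le C\ell^{3/2}$. For $z=z_1$ or $z=z_3$ we have $|(z-y)_\perp|\le C\ell^{3/2}$ and $|z-y|\le C\ell$. Thus \eqref{mono} and \eqref{grad} imply
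\begin{equation}\label{mono2}
Y\cdot(z-y)\le(p\cdot e)\big((z-y)\cdot e\big)+C\ell^{5/2},\qquad p\in\partial q_t(z),
\end{equation}
provided that $t\in\cT$ and $[y,z]\subset\Omega$.

Suppose finally that $8\ell<y\cdot e<9\ell$, and take $z=z_3$. By Lemma \ref{geo}(iv), the segment lies in $\Omega$ and the left side of \eqref{mono2} is at least $c\ell^{7/3}$. By \eqref{grad} and $(z_3-y)\cdot e>0$, the right side is at most $C\ell^{5/2}$. This is again impossible for small $\ell$. Since $y(0)\cdot e<8\ell$, the proof of \eqref{trap} is complete.

\smallskip
\noindent{\it Step 3. Passage to the limit.}
Choose $t_k\in\cT\cap(\vare/2,\vare)$. By Step 1 and Lemma \ref{comp}, a subsequence of $q_{t_k}$ converges, up to constants, to a locally convex function $q$ in $D$ with $|\nabla q|\le C\ell$.

We apply \eqref{mono2} at time $t_k$ with $z=z_1$. Its left side is at least $-C\lambda\ell^2$, by Lemma \ref{geo}(iii). By \eqref{trap}, $(z_1-y)\cdot e\ge\ell$. Hence $p\cdot e\ge-C\ell^{4/3}$ for $p\in\partial q_{t_k}(z_1)$. As $z_2=z_1+\ell e$ and $[z_1,z_2]\subset D$, convexity gives $q_{t_k}(z_2)-q_{t_k}(z_1)\ge-C\ell^{7/3}$. This proves \eqref{flat}.

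Let $A\subset D$ be compact, and let $G_A$ be the event $\{F_{t_k}\in A\}$, which has probability $|A|$. On $G_A$ the variable $\zeta_{t_k}$ is bounded, by \eqref{grad}. By \eqref{same}, $\PP(G_A\setminus G)\to0$, and $\zeta_0\to0$ in probability on $G$. Therefore \eqref{zeta} yields
\begin{equation}\label{avg}
\int_A\partial_eq_{t_k}\,dx=\E\big[1_{G_A}\,\zeta_{t_k}\cdot e\big]=\frac1\vare\int_0^{t_k}\E\big[1_{G_A}\,F_r\cdot m\big]\,dr+o_k(1),
\end{equation}
where $o_k(1)\to0$ as $k\to\infty$. By \eqref{stay}, $\PP(G_A\cap\{F_r\notin N\})\to0$. Also, $F_r$ is uniformly distributed, so
\[
\PP\big(F_r\in N,\ |(F_r)_\perp|\le\sigma\big)\le12\pi\ell\sigma^2 .
\]
We choose $\sigma$ so that the right side equals $|A|/2$. Lemma \ref{geo}(i) then gives
\[
\E\big[1_{G_A}\,F_r\cdot m\big]\le C\ell^2|A|-c\,\sigma|A|/2+o_k(1).
\]
Inserting this into \eqref{avg} and letting $k\to\infty$, we obtain \eqref{lagging}.
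\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\cU_T$ be the interior in $\cC$ of the set of data which admit no continuous solution on $[0,T]$. Fix $P_0\in\cC$. We claim that
\begin{equation}\label{claim}
\mbox{for each small }\ell,\quad P^\vare\in\cU_T\ \mbox{ for all small }\vare .
\end{equation}

Otherwise the hypothesis of Lemma \ref{fast} holds along a sequence $\ell\to0$, and we obtain functions $q_\ell$. Set $Q_\ell(x)=\ell^{-2}q_\ell(\ell x)$ for $x\in D/\ell$, so that $|\nabla Q_\ell|\le C$. Let $\Pi$ be the prism of Lemma \ref{shear}, with $d=3$. Since $x\cdot\nu<0$ in the interior of $\Pi$, each compact subset of this interior lies in $D/\ell$ for small $\ell$. Along a subsequence, and up to constants, $Q_\ell$ converges locally uniformly there to a Lipschitz convex function $Q$, which we extend to $\Pi$ by continuity.

After rescaling, \eqref{lagging} becomes
\[
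\int_A(-\partial_eQ_\ell)\,dx\ge c|A|^{3/2}-C\ell|A|,
\]
so $Q$ satisfies \eqref{deficit}. The set $D$ is star-shaped with respect to $z_1$ and $z_2$, and therefore $|Q_\ell(z_i/\ell)-Q_\ell(x)|\le C|z_i/\ell-x|$ for $x\in D/\ell$ and $i=1,2$. It follows that $Q_\ell(z_1/\ell)\to Q(9e)$ and $Q_\ell(z_2/\ell)\to Q(10e)$. By \eqref{flat}, $Q(10e)\ge Q(9e)$. This contradicts Lemma \ref{shear}, and \eqref{claim} is proved.

The functions $\overline P$ and $P_0$ differ only inside $S_\ell=\{x\in\Omega:\ P_0-L<2\ell^{1/2}\}$. Where they differ, $|\nabla\overline P-X_0|\le\ell$. As $\ell\to0$, the sets $S_\ell$ decrease to $\{P_0=L\}$, on which $\nabla P_0=X_0$ almost everywhere. Hence $\overline P\to P_0$ in $\cC$. Since $P^\vare\to\overline P$, it follows from \eqref{claim} that $\cU_T$ is dense.

We turn to $\cA$. Openness follows from the continuity of the inclusion of $\cA$ in $\cC$. For density, let $\alpha_0\in\cA$. Then $|\{P_0=L\}|=0$, so $|S_\ell|\to0$. For small $\vare$ we have $P^\vare=P_0$ outside a set $S\subset S_\ell$, and $|\nabla P^\vare-X_0|\le\ell$ almost everywhere in $S$. The potential vorticity of $P^\vare$ is thus $\alpha'+\beta$, where
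\[
\alpha'=\nabla P_0\#(1_{\Omega\setminus S}\,dx)\le\alpha_0
\]
and $\beta$ is a measure of mass $|S|$ carried by $\overline{B(X_0,\ell)}$. Let $\beta'$ be a mollification of $\beta$. If the mollification is fine enough, $\alpha'+\beta'$ is $W_2$-close to $\alpha'+\beta$, and its datum still belongs to the open set $\cU_T$. It is an element of $\cA$, and its distance from $\alpha_0$ is at most
\[
\int_{S_\ell}\big(2+|\nabla P_0|^2+(|X_0|+1)^2\big)\,dx .
\]
This tends to zero with $\ell$.
\end{proof}

\begin{obs}
By Baire's theorem, a residual subset of $\cA$ admits no continuous solution on any time interval. By Proposition \ref{classes}, such data have no renormalized Eulerian solution, and each of their Lagrangian solutions has a set of discontinuous trajectories of positive measure on every interval $[0,T]$. Note also that $X_0$ lies in the support of $\alpha_0$. The densities $\alpha'+\beta'$ are therefore compactly supported if $\alpha_0$ is, and then Theorem \ref{lag} does provide Lagrangian solutions for them.
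\end{obs}

\begin{cor}
For a bounded connected $C^2$ domain $\Omega\subset\real^3$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\Omega$ is convex;
\item[(ii)] every $\alpha_0\in\cA$ satisfying the hypotheses on the data in Theorem \ref{eul} admits a continuous solution on $[0,T]$, for all $T$;
\item[(iii)] for some $T>0$, the data admitting a continuous solution on $[0,T]$ are dense in some non-empty open subset of $\cC$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{eul} and Proposition \ref{classes}(a) show that (i) implies (ii). The densities in (ii) are dense for $W_2$, so (ii) implies (iii). By Theorem \ref{main}, (iii) implies (i).
\end{proof}

\section{Non-existence in the shallow water case}

Let now $\Omega\subset\real^2$ be bounded, open and connected, with $C^2$ boundary, and let $J$ be the rotation by $\pi/2$. A layer of depth $h\ge0$ has the modified pressure $P=h+\frac12|x|^2$, and the shallow water system is
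\[
\partial_tX+u\cdot\nabla X=J(X-x),\qquad X=\nabla P,\qquad\partial_th+\operatorname{div}(hu)=0,
\]
with no flux through $\partial\Omega$. It was solved in dual variables in \cite{cg}, and Lagrangian solutions were constructed in \cite{cf,fln}. We take as data the set $\cC_{sw}$ of convex functions $P_0$ on the convex hull of $\Omega$ which are bounded in $\Omega$ and satisfy $\nabla P_0\in L^2(\Omega)$ and $h_0=P_0-\frac12|x|^2\ge0$ in $\Omega$. We give it the norm $\|P\|_{L^\infty(\Omega)}+\|\nabla P\|_{L^2(\Omega)}$.

\begin{defi}[Continuous solutions]
A continuous solution of the shallow water system is defined as in Definition \ref{def}, with the following changes. The parcels form a finite measure space, and $\E$ denotes integration over it. The law of $F_t$ is $h_t\,dx$, with $h_t\in L^2(\Omega)$. In {\rm (iii)}, $P_t=h_t+\frac12|x|^2$. The energy inequality is
\[
\E|Z_t-F_t|^2+\|h_t\|_{L^2}^2\le\E|Z_0-F_0|^2+\|h_0\|_{L^2}^2 .
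\]
\end{defi}

\begin{teo}
If $\Omega$ is not convex, then for each $T>0$ there is an open and dense set of data in $\cC_{sw}$ which admit no continuous solution on $[0,T]$.
\end{teo}

\begin{proof}
We follow Section 3 and give the points at which the argument changes. Here $m=\nu$ and $g=-\kappa\nu$, and we take $\Delta=[0,2g]$. Lemma \ref{geo} holds with the same proof. The functions $\overline P$ and $P^\vare$ are defined as before. They belong to $\cC_{sw}$, and they converge uniformly as well as in gradient. Let
\[
\overline h=\overline P-\tfrac12|x|^2,\qquad H=h_0(0)+\ell^{1/2}>0 .
\]
By \eqref{wall}, $\overline h=H+O(\ell)$ in $N$. Thus $\overline h/H\to1$ uniformly in $N$ as $\ell\to0$, and we may assume that $H/2\le\overline h\le2H$ there.

In Lemma \ref{fast} we require, besides \eqref{close}, that $\|P_0^k-P^{\vare_k}\|_{L^\infty}\to0$. Then the initial depths $h_0^k$ converge uniformly to $\overline h$. In particular they are positive on $W_\vare$, so a marked parcel can be chosen as before. The identity in Step 1 becomes
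\[
\E B_t=\int_\Omega\overline h\,(h_t-h_0^k)\,dx+\tfrac12\E|\overline Z-F_t|^2-\tfrac12\E|\overline Z-F_0|^2,
\]
and the energy inequality gives
\[
\E B_t+\tfrac12\|h_t-\overline h\|_{L^2}^2\le\tfrac12\|h_0^k-\overline h\|_{L^2}^2+o_k(1)\longrightarrow0 .
\]
This implies \eqref{stay}. It also implies \eqref{press}, since locally convex functions which converge in $L^2$ converge locally uniformly. Furthermore, the measure of $\{F_t\in A\}$ is $\int_A\overline h\,dx+o_k(1)$, uniformly in $A$ and $t$. Since $\overline h$ is bounded above and below in $N$, we obtain \eqref{same} and \eqref{grad} as before. Step 2 and the proof of \eqref{flat} need no change.

In \eqref{avg} the left side acquires the weight $h_{t_k}$. The set $\{F_r\in N,\ |(F_r)_\perp|\le\sigma\}$ now has measure at most $CH\ell\sigma+o_k(1)$, and $G_A$ has measure at least $H|A|/2-o_k(1)$. Taking for $\sigma$ a small multiple of $|A|/\ell$, we find in place of \eqref{lagging} that
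\[
\int_A(-\partial_eq)\,\frac{\overline h}{H}\,dx\ge c\,\ell^{-1}|A|^2-C\ell^2|A| .
\]
The rescaled limit $Q$ therefore satisfies \eqref{deficit} with $d=2$, together with $Q(10e)\ge Q(9e)$. Lemma \ref{shear} gives \eqref{claim}, and density follows as in Section 3.
\end{proof}

\section{An example near the state of rest}

We return to the incompressible system. The set $\cU_T$ is never all of $\cC$. Indeed, for $b>0$ the stratified state of rest
\[
P_{\rm rest}(x)=\tfrac12(x_1^2+x_2^2+b\,x_3^2),\qquad u=0,
\]
is a global smooth solution in every domain. However, the obstruction is already present for smooth, stable data with arbitrarily weak winds.

\begin{prop}
Suppose that $\Omega$ is not convex, and let $T>0$. There are smooth, uniformly convex functions $P^j$ on $\real^3$, converging to $P_{\rm rest}$ in $C^1(\overline\Omega)$, none of which admits a continuous solution on $[0,T]$.
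\end{prop}

\begin{proof}
For $P_0=P_{\rm rest}$, formula \eqref{data} defines convex functions on all of $\real^3$. By \eqref{claim}, we can choose $\ell_j\to0$ and $\vare_j\to0$ so that these functions belong to $\cU_T$ and converge locally uniformly to $P_{\rm rest}$. Since $\cU_T$ is open, we may mollify each of them and add a small multiple of $|x|^2$, keeping both properties. Finally, if smooth convex functions converge locally uniformly on $\real^3$ to a $C^1$ function, then their gradients converge locally uniformly \cite[Theorem 25.7]{rock}.
\end{proof}

Thus any classical solution issuing from $P^j$ with locally convex pressure ends before time $T$. It cannot be continued up to $T$ as a flow with continuous trajectories, even with fronts and with dissipation of energy.

We close with two questions that our argument leaves open. The first concerns distributional solutions which are not renormalized, or which disregard the boundary condition. Such solutions need not be carried by continuous trajectories, and Theorem \ref{main} does not exclude them. The second concerns the jumps that the theorem makes unavoidable. The Lagrangian solutions of Theorem \ref{lag} conserve energy and place no restriction on parcels passing through a mountain. In the computations of \cite{ccp}, by contrast, fluid waits until it reaches the crest and then falls with a loss of energy. It would be of interest to construct global weak solutions which obey this second rule.

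\end{document}
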